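\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\slc}{\mathrm{SL}_2(\C)}
\newcommand{\eps}{\varepsilon}
\newcommand{\bound}{\partial}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Knots with the same hyperbolic torsion polynomial\\ need not be mutants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunfield, Friedl and Jackson asked whether two knots with the same hyperbolic torsion polynomial must be mutants, and whether a knot whose polynomial is real must be amphichiral. This paper answers both questions negatively. It constructs arbitrarily large families of hyperbolic knots, most of them chiral and no two of them mutants, which share one real torsion polynomial.
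\end{abstract}

\section{Introduction}

In 2012 Dunfield, Friedl and Jackson \cite{DFJ} associated a symmetric Laurent polynomial $\T_K \in \C[t^{\pm 1}]$ to each hyperbolic knot $K$ in the oriented 3--sphere. One lifts the holonomy representation to $\slc$, multiplies it by $t^{\alpha}$, where $\alpha$ is the linking number with $K$, and takes the Reidemeister torsion of the knot exterior. The result is the \emph{hyperbolic torsion polynomial}. It is never zero, and passing to the mirror image of $K$ conjugates its coefficients.

Knots will be unoriented and considered up to orientation preserving homeomorphism of $S^3$. A \emph{Conway sphere} is a sphere meeting the knot transversely in four points. A \emph{Conway mutation} cuts along such a sphere and reglues by a half turn which exchanges the four points in pairs. Two knots are \emph{mutants} if a finite sequence of Conway mutations leads from one to the other.

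The polynomial is computed in \cite{DFJ} for all $313{,}209$ hyperbolic knots with at most $15$ crossings. It often distinguishes mutants, and no two knots were found with the same polynomial which are not mutants. Moreover, it is real for exactly the $353$ amphichiral knots in this range. The following questions appear in the list of open problems which closes the introduction of that paper.

\begin{que}[Dunfield--Friedl--Jackson 2012] \label{que:mutants}
Must two hyperbolic knots in $S^3$ with the same hyperbolic torsion polynomial be mutants?
\end{que}

\begin{que}[Dunfield--Friedl--Jackson 2012] \label{que:real}
Must a hyperbolic knot in $S^3$ whose hyperbolic torsion polynomial is real be amphichiral?
\end{que}

Later work on $\T_K$, such as \cite{Mo} and \cite{AD}, has concentrated on its relation to genus and fibring. Concerning mutation, Menal-Ferrer and Porti \cite{MP} proved that mutants have the same value $\T_K(1)$, and the same is true of $\T_K(-1)$ by \cite{DFJ}. The analogue of Question \ref{que:mutants} for the coloured Jones polynomials has a negative answer \cite{ST, DGST}. In \cite{DGST} this comes from \emph{genus two mutation}, which cuts along a closed surface of genus two and reglues by the hyperelliptic involution. That operation does not preserve $\T_K$ in general, since every Conway mutation is a composition of genus two mutations \cite{DGST}.

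\begin{thm} \label{thm:main}
For every $r \geq 1$ there are $4^r$ hyperbolic knots $K_\eps$ in $S^3$ with the following properties.
\begin{enumerate}
\item[(a)] They all have the same hyperbolic torsion polynomial, and it is real.
\item[(b)] No two of them are mutants.
\item[(c)] Exactly $2^r$ of them are amphichiral. None of the others is a mutant of its own mirror image.
\end{enumerate}
\end{thm}

Here is an outline of the proof, which occupies Sections \ref{sec:knots} and \ref{sec:torsion}. It does not compute any torsion polynomial. Instead it follows the strategy by which Chesebro and Tillmann \cite{CT} found undetected boundary slopes: show that a mutation changes the topology, and then show that the representations cannot register the change. The second step rests on the correspondence between representations of mutants due to Ruberman \cite{Ru}, Cooper and Long \cite{CL} and Tillmann \cite{Ti}. A representation which is irreducible on the mutation surface is invariant there under the involution, and so can be reglued together with the manifold.

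The exterior of $K_\eps$ contains $2r$ disjoint surfaces of genus two, and $\eps$ records along which of them a mutation has been performed. Each surface bounds a handlebody containing the knot. It is shown in Section \ref{sec:knots} that Conway mutation preserves these handlebodies and the homotopy class of the knot in each of them. This suffices to recover $\eps$.

The knot is null-homologous in each handlebody, so the variable $t$ plays no role in the complementary piece $N$. As far as homology is concerned, the torsion sees the gluing of $N$ only through a Lagrangian plane in the twisted first homology of $\bound N$. This is a four--dimensional space with a symmetric bilinear form, and its Lagrangian planes fall into two families. The involution fixes every plane in one of the two families. Section \ref{sec:torsion} shows, using the duality theorem for torsion, that the plane of $N$ always belongs to this family. The study of the involution on a twisted homology group of dimension four, together with its symmetric form, is taken from the treatment of $\T_K(1)$ and Conway spheres in \cite{MP}.

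\begin{rem*}
The construction does not produce diagrams of the knots $K_\eps$, and the theorem has no bearing on the conjecture of \cite{DFJ} about genus and fibring. The knots in one family are related by genus two mutations, so they have the same volume \cite{Ru}. In particular, the question in \cite{DFJ} whether $\T_K$ determines the volume is not settled here.
\end{rem*}

\begin{que}
Are there two hyperbolic knots with the same torsion polynomial which are not related by a sequence of genus two mutations?
\end{que}

\begin{que}
What is the smallest crossing number of a chiral hyperbolic knot with real torsion polynomial?
\end{que}


\section{Genus two mutants which are not Conway mutants} \label{sec:knots}

This section constructs the knots $K_\eps$ and proves parts (b) and (c) of Theorem \ref{thm:main}. Manifolds are compact and orientable. The hyperelliptic involution of a closed surface of genus two is denoted by $h$. It is central in the extended mapping class group and preserves the isotopy class of every unoriented simple closed curve \cite{HS}. It extends over every handlebody bounded by the surface, and the extension acts by $-1$ on first homology.

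\subsection{Setup from \cite{My}} \label{sec:setup}

A 3--manifold with non-empty boundary is \emph{excellent} if it is irreducible, boundary irreducible and not a ball, and each properly embedded incompressible annulus or torus in it is boundary parallel. A connected, properly embedded surface is \emph{essential} if it is incompressible and not boundary parallel. The following facts will be used.
\begin{itemize}
\item[(E1)] Let $J$ be a non-empty, properly embedded 1--manifold in a connected 3--manifold $M$, which meets each sphere in $\bound M$ at least twice. Then $J$ is homotopic rel $\bound J$ to a 1--manifold with excellent exterior \cite[Theorem 1.1]{My}.
\item[(E2)] Suppose that a connected 3--manifold $M$ with non-empty boundary is cut into excellent pieces along a surface $F$ whose components have negative Euler characteristic. If the copies of $F$, and their complement in the boundary of the pieces, are incompressible in the pieces, then $M$ is excellent \cite[Lemma 2.1]{My}.
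\item[(E3)] An excellent manifold has a hyperbolic structure of finite volume in which the boundary tori are cusps and the other boundary components are totally geodesic (Thurston). Its mapping class group is finite and is realised by isometries (Mostow, Waldhausen).
\item[(E4)] Up to isotopy, an excellent manifold contains only finitely many incompressible, boundary incompressible, connected surfaces which have a given Euler characteristic and miss the boundary tori (Haken; see \cite[Chapter 6]{Ma}).
\end{itemize}
In an excellent manifold, an essential surface with $\chi=-1$ is boundary incompressible. Otherwise a boundary compression would produce an essential annulus \cite[Lemma 2.3]{Sc}. So (E4) applies to these surfaces.

Let $H$ be a handlebody of genus two, and let $x,y$ be a basis of $G=\pi_1(H)$. The module $G'/G''$ is free of rank one over $\Z[H_1(H)]=\Z[x^{\pm1},y^{\pm1}]$, with generator $[x,y]$. Hence an unoriented, null-homologous loop $c$ in $H$ determines a Laurent polynomial $P(c)$, up to multiplication by $\pm x^ay^b$. If $f$ is a homeomorphism of $H$, then $P(f(c))$ is obtained from $P(c)$ by applying the automorphism $f_*$ of $H_1(H)$. For $j \geq 1$, define
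$$w_j \ = \ [x,y] \cdot x[x,y]^2x^{-1} \cdot y[x,y]^{j+2}y^{-1}, \qquad \text{so that} \qquad P(w_j) \ = \ 1+2x+(j+2)y.$$

\begin{lem} \label{lem:word}
A disc in $H$ with essential boundary meets every transverse knot homotopic to $w_j$ at least twice. If a homeomorphism $f$ of $H$ takes $w_j$ to a conjugate of $w_i^{\pm1}$, then $i=j$ and $f$ acts as the identity on $H_1(H)$.
\end{lem}

\begin{proof}
The knot is null-homologous, so the number of intersections is even. If there were none, $w_j$ would be conjugate into a cyclic free factor of $G$. Being null-homologous, it would then be trivial, whereas $P(w_j)\neq 0$.

For the second statement, $f_*P(w_j)=\pm x^ay^bP(w_i)$. The absolute values of the coefficients show that $i=j$. Since these three values are distinct, the affine map $f_*-(a,b)$ of $\Z^2$ fixes each of $(0,0)$, $(1,0)$ and $(0,1)$. Therefore $f_*$ is the identity.
\end{proof}

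The next lemma provides the pieces which will be reglued. It uses the standard device of removing symmetries by a long Dehn filling.

\begin{lem} \label{lem:N}
There are infinitely many pairwise non-homeomorphic excellent manifolds $N$, with boundary of genus two, such that:
\begin{itemize}
\item[(N1)] $S^3=N\cup H$, where $H$ is a handlebody;
\item[(N2)] $N$ has no orientation reversing homeomorphism;
\item[(N3)] the involution $h$ of $\bound N$ does not extend to a homeomorphism of $N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be a non-invertible knot, such as the pretzel knot $(3,5,7)$ \cite{Tr}, and let $c$ be an unknot disjoint from $J$. By (E1), the exterior of $J \cup c$ contains an arc which has both ends on the torus around $J$ and has excellent exterior $N^\circ$. Let $H$ be the union of the regular neighbourhoods of $J$ and of the arc. Let $N_n$ be the result of filling $N^\circ$ along the slope $1/n$ of the torus $T$ around $c$. Since $c$ is unknotted, $N_n \cup H=S^3$.

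Apply the hyperbolic Dehn surgery theorem to the double of $N^\circ$. For large $n$, the manifold $N_n$ is excellent and the core of the filling is its unique shortest closed geodesic. The length of this core tends to zero, so infinitely many homeomorphism types occur.

Every homeomorphism of $N_n$ is isotopic to an isometry, which preserves the core. It therefore comes from a mapping class of $N^\circ$ which fixes the slope $1/n$. There are finitely many mapping classes of $N^\circ$, and one which does not act as $\pm1$ on $H_1(T)$ fixes at most two slopes. So, for large $n$, every homeomorphism of $N_n$ comes from a homeomorphism of $N^\circ$ acting as $\pm 1$ on $H_1(T)$. Such a homeomorphism preserves orientation, and this gives (N2).

Suppose that one of these homeomorphisms restricts to $h$ on $\bound H$. It extends over the meridional filling of $T$ and over $H$, giving an orientation preserving homeomorphism of the original 3--sphere. After an isotopy, this preserves the disc of $H$ dual to the arc, and hence the solid torus around $J$. It acts by $-1$ on $H_1(H)$, so it reverses the core of this solid torus. This contradicts the choice of $J$ and proves (N3).
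\end{proof}

\subsection{The knots $K_\eps$}

Fix $r\geq 1$ and put $I=\{\pm1,\ldots,\pm r\}$. The construction has three steps, which have to be taken in the order given.

\medskip
{\bf Step 1} \quad Let $M$ be the interior connected sum of a ball and oriented handlebodies $H_1,\ldots,H_r$ of genus two. Choose a basis of each $\pi_1(H_j)$, and regard $w_j$ as an element of this group. Let $\varrho$ be a half turn of the boundary sphere of $M$, with fixed points $p$ and $p'$, and let $q$ be a third point of the sphere. Join $p$ to $q$ by an arc representing $w_1\cdots w_r\in\pi_1(M)$, and join $p'$ to $\varrho(q)$ by an arc representing the identity. By (E1), the two arcs may be chosen to be disjoint and embedded, with excellent exterior.

Glue $M$ to its mirror image by $\varrho$. The resulting oriented manifold $W$ has an orientation reversing involution $\iota$ exchanging the two halves. For $j>0$, write $H_{-j}=\iota(H_j)$ and $w_{-j}=\iota(w_j)$. Then $W$ is the connected sum of the $H_j$, $j\in I$, and its boundary components are the surfaces $\Sigma_j=\bound H_j$. The four arcs form a single $\iota$--invariant knot $k \subset W$, passing through $p$, $q$, $p'$ and $\varrho(q)$ in this order. The map $W\to H_j$ which collapses the other summands takes $k$ to a conjugate of $w_j^{\pm1}$. The exterior $Y$ of $k$ in $W$ is excellent by (E2).

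\medskip
{\bf Step 2} \quad By (E4), only finitely many homeomorphism types occur among the submanifolds of $Y$ whose boundary is a single incompressible surface of genus two. Choose a manifold $N$ from Lemma \ref{lem:N} which is not one of them, and write $S^3=N\cup H$.

\medskip
{\bf Step 3} \quad Let $\mathcal{A}$ be the set of isotopy classes of curves in $\bound N$ which occur in the boundary of an essential surface in $N$ with $\chi=-1$. Let $\mathcal{B}_j$ be the corresponding set of curves in $\Sigma_j$, for essential surfaces in $Y$ with $\chi=-1$ and boundary in $\Sigma_j$. These sets are finite by (E4). For $j>0$, choose an orientation preserving homeomorphism $g_j\colon H\to H_j$ with
\begin{equation} \label{eq:apart}
g_j(\mathcal{A})\cap\mathcal{B}_j \ = \ \emptyset.
\end{equation}
This is achieved by composing any given homeomorphism with a high power of a homeomorphism of $H$ which is pseudo-Anosov on $\bound H$; such homeomorphisms exist by \cite{FL}. Put $g_{-j}=\iota g_j$. Then \eqref{eq:apart} holds for all $j \in I$, and it still holds when $g_j$ is replaced by $g_jh$.

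\medskip
For $\eps\in\{0,1\}^I$, attach a copy $N_j$ of $N$ to each $\Sigma_j$ by the map $g_jh^{\eps_j}\colon \bound N\to\Sigma_j$. Since $h$ extends over $H$, each of the manifolds
$$S_j(\eps_j) \ = \ N\cup_{g_jh^{\eps_j}}H_j$$
is a 3--sphere. It is given the orientation of $H_j$, which induces the original orientation on $N$ if $j>0$ and the opposite one if $j<0$. The union of $W$ and the $N_j$ is the connected sum of these spheres. Define $K_\eps$ to be the knot $k$ in this oriented 3--sphere. Its exterior is
$$E_\eps \ = \ Y\cup\bigcup_{j\in I}N_j.$$
It is excellent by (E2), so $K_\eps$ is hyperbolic, and each $\Sigma_j$ is incompressible in $E_\eps$. Let $\eps^*_j=\eps_{-j}$. The involution $\iota$ extends to an orientation reversing homeomorphism from $(S^3,K_\eps)$ to $(S^3,K_{\eps^*})$. Thus
\begin{equation} \label{eq:mirror}
K_{\eps^*}\ \text{is the mirror image of}\ K_\eps.
\end{equation}

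\begin{lem} \label{lem:unique}
Let $N'$ be a submanifold of the interior of $E_\eps$ which is homeomorphic to $N$ and whose boundary is incompressible in $E_\eps$. Then $N'$ is isotopic to one of the $N_j$.
\end{lem}

\begin{proof}
Isotope $\bound N'$ so that it meets $\bigcup\Sigma_j$ in as few curves as possible. If some curves remain, they cut $\bound N'$ into essential surfaces in $Y$ and in the $N_j$. None of these is a disc or an annulus, because $Y$ and $N$ are excellent. As $\chi(\bound N')=-2$, there are exactly two pieces, each with $\chi=-1$. One lies in some $N_j$ and the other in $Y$, and they have the same boundary. This contradicts \eqref{eq:apart}.

So $\bound N'$ misses every $\Sigma_j$. By Step 2, $N'$ does not lie in $Y$. Hence there is a $j$ such that one of $N'$ and $N_j$ lies in the interior of the other. In both cases we obtain an embedding $e$ of $N$ into its own interior, with $e(\bound N)$ incompressible. The surfaces $e^n(\bound N)$, $n\geq 0$, are disjoint and incompressible. By Kneser--Haken finiteness two of them are parallel, and so are all those in between. The region between two consecutive surfaces is homeomorphic to the region between $\bound N'$ and $\Sigma_j$. This region is therefore a product.
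\end{proof}

Say that a knot $K\subset S^3$ has \emph{type $\eps$} if its exterior contains disjoint submanifolds $N'_j$, $j\in I$, with the following property. For each $j$ there is an orientation preserving homeomorphism $S_j(\eps_j)\to S^3$ which takes $N$ to $N'_j$, and takes $w_j$ to a loop freely homotopic in $S^3-N'_j$ to $K$, with one of its two orientations.

The knot $K_\eps$ has type $\eps$, since the complement of $N_j$ is the connected sum of $H_j$ with 3--spheres. For any knot of type $\eps$, Lemma \ref{lem:word} shows that the surfaces $\bound N'_j$ are incompressible in the knot exterior.

\begin{lem} \label{lem:mutant}
Every mutant of $K_\eps$ has type $\eps$.
\end{lem}

\begin{proof}
Mutants of hyperbolic knots are hyperbolic \cite{Ru}. So it is enough to consider a single mutation, along a Conway sphere $S$, of a hyperbolic knot $K$ of type $\eps$. If $S-K$ is compressible, then one of the two tangles is a trivial tangle with local knots tied in its strings. Since $K$ is prime, the mutation then does not change $K$. Assume that $S-K$ is incompressible.

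\medskip
{\bf Claim} \quad $S$ can be isotoped off all the $N'_j$ by an isotopy preserving $K$.

\medskip
Assume the claim and fix $j$. One of the two balls bounded by $S$ misses $N'_j$. It does not matter on which side of $S$ the half turn is performed, so the mutant is obtained by rotating the tangle in this ball and leaving the rest of $S^3$ fixed. The old and the new tangle join the four points in the same pairs, and the ball is simply connected. Hence the new knot is freely homotopic to $K$ in $S^3-N'_j$. This applies to every $j$, and the $N'_j$ remain disjoint when the two balls are reglued. So the mutant has type $\eps$.

To prove the claim, isotope $S$ so that it meets $\bigcup \bound N'_j$ in as few curves as possible. These curves are essential in $\bigcup\bound N'_j$. Suppose that $Q$ is a component of some $S\cap N'_j$. Then $Q$ is an essential planar surface in an excellent manifold, so it has at least three boundary components. The complement of $Q$ in $S$ consists of at least three discs, and each of them contains an innermost disc of the intersection pattern. As $S$ meets $K$ in only four points, one of these innermost discs meets $K$ at most once. Its boundary lies in some $\bound N'_i$. The disc does not lie in $N'_i$, which is boundary irreducible, so it lies in the complementary handlebody. This contradicts Lemma \ref{lem:word}.
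\end{proof}

\begin{lem} \label{lem:type}
If $K_\delta$ has type $\eps$, then $\delta=\eps$.
\end{lem}

\begin{proof}
Fix $j$. By Lemma \ref{lem:unique}, we may assume that $N'_j=N_i$ for some $i$. We obtain an orientation preserving homeomorphism $S_j(\eps_j)\to S_i(\delta_i)$. It restricts to homeomorphisms $s\colon N\to N$ and $f\colon H_j\to H_i$, where $f$ takes $w_j$ to a conjugate of $w_i^{\pm1}$. By (N2), $i$ and $j$ have the same sign. Lemma \ref{lem:word} now gives $i=j$ and shows that $f$ acts trivially on $H_1(H_j)$.

On the boundary, $fg_jh^{\eps_j}=g_jh^{\delta_j}s$. So the mapping class $u=g_j^{-1}fg_j$ of $\bound N = \bound H$ satisfies
$$u \ = \ h^{\delta_j+\eps_j}s.$$
It has finite order, since $s$ has finite order by (E3) and $h$ is central. It preserves the kernel of $H_1(\bound H)\to H_1(H)$ and acts trivially on the quotient. It preserves the intersection form, under which kernel and quotient are dual, so it acts trivially on the kernel as well. Thus its action on $H_1(\bound H)$ is unipotent and of finite order, hence trivial. A mapping class of finite order of a closed surface of genus two which acts trivially on homology is the identity \cite[Theorem 6.8]{FM}. Therefore $s$ restricts to $h^{\delta_j+\eps_j}$ on $\bound N$, and (N3) implies that $\delta_j=\eps_j$.
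\end{proof}

There are $2^r$ functions $\eps$ with $\eps=\eps^*$. Lemmas \ref{lem:mutant} and \ref{lem:type}, together with \eqref{eq:mirror}, therefore give the following result.

\begin{pro} \label{pro:distinct}
The $4^r$ knots $K_\eps$ are hyperbolic, and no two of them are mutants. The $2^r$ knots with $\eps=\eps^*$ are amphichiral. If $\eps\neq\eps^*$, then $K_\eps$ is not a mutant of its mirror image.
\end{pro}


\section{The torsion polynomial of $K_\eps$ does not depend on $\eps$} \label{sec:torsion}

Changing one coordinate of $\eps$ is a genus two mutation along an incompressible surface $\Sigma_j$. Since $K_\eps$ is null-homologous in the complement of $N_j$, every loop in $N_j$ has linking number zero with $K_\eps$. It will be shown that a mutation of this kind never changes the torsion polynomial.

\subsection{Torsion and Lagrangian planes}

Let $V$ be the local system on a finite complex $X$ given by a representation into $\slc$. The determinant defines a parallel symplectic form on $V$. For a basis $b$ of $H_*(X;V)$, write $\tau(X;b)\in\C^\times$ for the Reidemeister torsion, and similarly for pairs. Since $V$ has even rank, this number does not depend on the order or the orientations of the cells. Two theorems of Milnor are needed.
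\begin{itemize}
\item[(T1)] In a short exact sequence of compatibly based complexes, the torsion of the middle complex is the product of the torsions of the other two and the torsion of the long exact homology sequence \cite[Theorem 3.2]{Mi66}.
\item[(T2)] If $X$ is an oriented $n$--manifold and $b^*$ is the basis of $H_*(X,\bound X;V)$ dual to $b$ under the intersection pairing, then $\tau(X,\bound X;b^*)=\tau(X;b)^{(-1)^{n+1}}$ \cite{Mi62}.
\end{itemize}
These formulas are usually stated up to sign, and signs matter here. The signs come from interchanging or negating blocks of basis vectors. The sizes of the blocks are integral combinations of the dimensions of the chain groups, the dimensions of the homology groups, and the ranks of the maps in the homology sequence. In every application below all of these numbers are even, so (T1) and (T2) hold exactly.

Let $\Sigma$ be a closed oriented surface of genus two, and let $V$ come from an irreducible representation $\rho\colon\pi_1(\Sigma)\to\slc$. Then $H_0(\Sigma;V)$ and $H_2(\Sigma;V)$ vanish, and $H_1(\Sigma;V)$ has dimension four. The intersection form $\langle\ ,\ \rangle$ on this space is non-degenerate. It is symmetric, since the form on $V$ is skew. A \emph{Lagrangian} is a plane on which the intersection form vanishes. A basis $(l_1,l_2,m_1,m_2)$ is \emph{adapted} to a Lagrangian $L$ if $l_1,l_2$ span $L$, and
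$$\langle m_a,m_b\rangle=0 \qquad \text{and} \qquad \langle l_a,m_b\rangle=\delta_{ab}.$$
The change of basis between bases adapted to $L$ and to $L'$ is an orthogonal transformation of determinant $(-1)^{\dim L\cap L'}$. Indeed, the determinant does not depend on which adapted bases are used. They can be chosen so that the change of basis exchanges $l_a$ with $m_a$ for exactly $2-\dim L\cap L'$ of the indices $a$.

Consequently the number
$$\sign(L) \ = \ \tau(\Sigma;l_1,l_2,m_1,m_2)$$
depends only on $L$. The dual of an adapted basis is $(m_1,m_2,l_1,l_2)$, which is an even permutation of it. So (T2) gives $\sign(L)=\pm1$, and we have
\begin{equation} \label{eq:sign}
\sign(L)\,\sign(L') \ = \ (-1)^{\dim L\cap L'}.
\end{equation}

\begin{lem} \label{lem:lift}
The involution $h$ is covered by an automorphism $\hat h$ of $V$ preserving the symplectic form. It is unique up to sign and satisfies $\hat h^2=-1$. The eigenspaces $U_+$ and $U_-$ of $\hat h$ on $H_1(\Sigma;V)$, for the eigenvalues $i$ and $-i$, are Lagrangians.
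\end{lem}

\begin{proof}
Take a fixed point of $h$ as basepoint. The representations $\rho$ and $\rho h_*$ have the same character \cite{Ru, CL, Ti}. As $\rho$ is irreducible, there is $A\in\slc$, unique up to sign, with $A\rho(\gamma)A^{-1}=\rho(h_*\gamma)$ for all $\gamma$. This matrix defines $\hat h$, and $A^2=\pm1$.

If $A^2=1$, then $A=\pm 1$. The group $\pi_1(\Sigma)$ is generated by elements $\gamma$ with $h_*\gamma=\gamma^{-1}$, namely the preimages of arcs in $\Sigma/h$ joining the base branch point to the other five. Each of them would map to $\pm1$, contradicting irreducibility. Hence $\hat h^2=-1$.

For $u,v\in U_\pm$ we have $\langle u,v\rangle=\langle \hat hu,\hat hv\rangle=-\langle u,v\rangle$. So both eigenspaces are isotropic. Their dimensions are at most two and add up to four.
\end{proof}

Call an oriented 3--manifold $N$ with $\bound N=\Sigma$, together with an extension of $V$ over $N$, a \emph{good filling} if the map $H_1(\Sigma;V)\to H_1(N;V)$ is onto. Denote its kernel by $L_N$.

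\begin{lem} \label{lem:filling}
For a good filling, $H_*(N;V)$ has dimension two and is concentrated in degree one, and $L_N$ is a Lagrangian with $\sign(L_N)=1$.
\end{lem}

\begin{proof}
The groups $H_0(N;V)$, $H_0(N,\Sigma;V)$ and $H_1(N,\Sigma;V)$ vanish. By duality, so do $H_3(N,\Sigma;V)$, $H_3(N;V)$ and $H_2(N;V)$. Since $\chi(N)=-1$, the homology sequence of the pair reduces to
$$0\longrightarrow H_2(N,\Sigma;V)\stackrel{\bound}{\longrightarrow} H_1(\Sigma;V)\stackrel{j}{\longrightarrow} H_1(N;V)\longrightarrow 0,$$
with terms of dimensions $2$, $4$ and $2$. With a suitable choice of the overall sign of the intersection pairing of $N$, we have $\langle\bound u,m\rangle=u\cdot j(m)$. Therefore $L_N$ is a Lagrangian.

Choose a basis $(l_1,l_2,m_1,m_2)$ adapted to $L_N$, and define $u_a$ and $v_a$ by $\bound u_a=l_a$ and $v_a=j(m_a)$. With these bases the sequence above has torsion $1$, so (T1) gives
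$$\tau(N;v_1,v_2) \ = \ \sign(L_N)\cdot\tau(N,\Sigma;u_1,u_2).$$
The bases $(u_1,u_2)$ and $(v_1,v_2)$ are dual. By (T2), the two torsions in this equation are equal.
\end{proof}

\begin{lem} \label{lem:eigen}
For every irreducible $\rho$, we have $\sign(U_+)=\sign(U_-)=-1$.
\end{lem}

\begin{proof}
The two signs agree by \eqref{eq:sign}. The variety $\mathrm{Hom}(\pi_1(\Sigma),\slc)$ is irreducible \cite{RBC}, so the Zariski open set of irreducible representations is connected. Over this set the spaces $H_1(\Sigma;V)$ form a vector bundle. Locally, $\hat h$ and a basis adapted to $U_+$ can be chosen to vary continuously. Thus $\sign(U_+)$ is continuous with values in $\{\pm1\}$, and it suffices to find its value for one representation.

Let $\rho$ come from an irreducible representation of the fundamental group of a handlebody $H$ bounded by $\Sigma$. Then $H$ is a good filling. Both $h$ and $\hat h$ extend over $H$, so $L_H$ is invariant under $\hat h$. The handlebody retracts equivariantly onto a wedge of two circles, on which $h$ fixes the vertex and reverses each edge. The chain complex of this graph has the form $\C^2\oplus\C^2\to\C^2$. The map $\hat h$ preserves each of the three summands, and acts on it by a matrix with determinant $1$ and square $-1$. Such a matrix has trace zero. Since $H_0(H;V)=0$, the trace of $\hat h$ on $H_1(H;V)$ is zero, and its eigenvalues there are $i$ and $-i$.

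It follows that $\dim L_H\cap U_+=1$. Now \eqref{eq:sign} and Lemma \ref{lem:filling} give $\sign(U_+)=-1$.
\end{proof}

The next lemma is the main point. The involution $h$ is not assumed to extend over $N$.

\begin{lem} \label{lem:invariant}
For every good filling $N$, the plane $L_N$ is invariant under $\hat h$, and the induced automorphism $\bar h$ of $H_1(N;V)$ has determinant $1$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:filling} and \ref{lem:eigen} and equation \eqref{eq:sign}, both $L_N\cap U_+$ and $L_N\cap U_-$ have odd dimension. So they are lines, and $L_N$ is their sum. The eigenvalues of $\bar h$ on the quotient $H_1(\Sigma;V)/L_N$ are $i$ and $-i$.
\end{proof}

\subsection{Calculation of the polynomial}

Let $E$ be the exterior of a knot $K \subset S^3$, and let $\alpha\in H^1(E;\Z)$ be the linking number with $K$. For a representation $\rho\colon\pi_1(E)\to\slc$, let $V(t)$ be the local system over $\C(t)$ defined by $t^\alpha\rho$. If $V(t)$ is acyclic, its torsion is defined up to a power of $t$, and $\T_K^\rho$ denotes the representative which is invariant under $t\mapsto t^{-1}$. Otherwise $\T_K^\rho=0$. For a hyperbolic knot, $\T_K=\T_K^\rho$, where $\rho$ is the lift of the holonomy representation in which the meridian has trace $2$. See \cite{DFJ} for details.

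Suppose that a closed surface $\Sigma$ of genus two divides $E$ into submanifolds $N$ and $Z$, where $\bound N=\Sigma$. Suppose also that the mutant $E^h=N\cup_hZ$ is the exterior of a knot $K^h\subset S^3$ with the same meridian. If $\rho$ is irreducible on $\Sigma$, then the restrictions of $V$ to $N$ and to $Z$ can be glued by $\hat h$. This defines a representation $\rho^h$ of $\pi_1(E^h)$, called the \emph{mutant} of $\rho$. We use Ruberman's theorem in the following form (see \cite[Theorem 1.3]{Ru} and its proof, and also \cite{Ti}).
\begin{itemize}
\item[(R)] If $E$ is hyperbolic, $\Sigma$ is incompressible and $\rho$ is a lift of the holonomy representation, then $E^h$ is hyperbolic and $\rho^h$ is a lift of its holonomy representation. Here $E$ and $E^h$ have the same orientation on $Z$.
\end{itemize}

\begin{pro} \label{pro:invariance}
Assume that $\alpha$ vanishes on $N$. Then $\T_{K^h}^{\rho^h}=\T_K^\rho$ for every representation $\rho$ which is irreducible on $\Sigma$. In particular, if $K$ is hyperbolic and $\Sigma$ is incompressible, then $\T_{K^h}=\T_K$.
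\end{pro}

\begin{proof}
The classes $0$ on $N$ and $\alpha$ on $Z$ define a class on $E^h$ which takes the value $1$ on the meridian. This is the linking number with $K^h$. Hence the local system for $K^h$ is obtained from the restrictions of $V(t)$ to $N$ and $Z$, again by gluing with $\hat h$. Over $N$ and over $\Sigma$, the system $V(t)$ is simply $V\otimes\C(t)$.

There is nothing to prove if both polynomials are zero. The situation is symmetric in $K$ and $K^h$, so assume that $V(t)$ is acyclic on $E$. The Mayer--Vietoris sequence shows that the homology of $N$ and of $Z$ is concentrated in degree one, and that
$$\Phi=(j_N,j_Z)\colon\ H_1(\Sigma;V(t))\longrightarrow H_1(N;V(t))\oplus H_1(Z;V(t))$$
is an isomorphism. In particular, $j_N$ is onto, so $N$ is a good filling. Both summands on the right have dimension two.

The Mayer--Vietoris map for $E^h$ is $\Phi^h=(j_N\hat h,j_Z)$. By Lemma \ref{lem:invariant}, $j_N\hat h=\bar h j_N$, and so
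$$\Phi^h \ = \ (\bar h\oplus 1)\,\Phi.$$
Thus $\Phi^h$ is an isomorphism, and the local system on $E^h$ is acyclic. Moreover $\det\Phi^h=\det\Phi$ for any fixed bases of the three homology groups.

Choose cell structures for which $h$ is a cellular automorphism of $\Sigma$. The map $\hat h$ permutes the cells and acts on their coefficients by matrices of determinant $1$. So the same based chain complexes of $\Sigma$, $N$ and $Z$ can be used for both gluings. Applying (T1) to the two Mayer--Vietoris sequences gives, up to powers of $t$,
$$\tau(E)\,\tau(\Sigma)\,(\det\Phi)^{e} \ = \ \tau(N)\,\tau(Z) \ = \ \tau(E^h)\,\tau(\Sigma)\,(\det\Phi^h)^{e},$$
where $e=\pm1$ depends only on the convention for torsion. Therefore $\T_{K^h}^{\rho^h}$ and $\T_K^\rho$ differ by a power of $t$. Both are symmetric, so they are equal.

For the last statement, let $\rho$ be the lift of the holonomy representation which defines $\T_K$. It is faithful on $\pi_1(\Sigma)$, which is not solvable, so it is irreducible there. By (R), $\rho^h$ is a lift of the holonomy representation of $K^h$. The meridian lies in $Z$, so its trace is still $2$. Hence $\T_{K^h}^{\rho^h}=\T_{K^h}$.
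\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (b) and (c) are Proposition \ref{pro:distinct}. Proposition \ref{pro:invariance}, applied with $N=N_j$, shows that $\T_{K_\eps}$ is unchanged when the coordinate $\eps_j$ is changed. So all the $K_\eps$ have the same polynomial. The knot with $\eps=0$ is amphichiral, and hence this polynomial is real \cite[Theorem 1.1]{DFJ}. This proves (a).
\end{proof}


\end{document}
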